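\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Partial sums and algebraic independence of zeta values]
{Partial sums and algebraic independence of zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Papanikolas and Yu proved that the Euler--Carlitz and Frobenius
relations account for all algebraic relations among the Carlitz zeta values
$\zeta_r(n)$ of the rings $\FF_{p^r}[\theta]$, as both $r$ and $n$ vary.
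We give a short elementary proof. It quotes no theorem of transcendence theory
and uses neither $t$-motives nor Galois groups. The numerators and denominators
of the partial sums form a Zariski dense orbit of a polynomial map, and a
dimension count shows that any further relation among the zeta values would
confine this orbit to a hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Transcendence by difference equations}
Algebraic independence of special values is usually proved in two stages. One
first shows that certain functions are independent, and then applies a transfer
theorem to pass from the functions to their values. Two such theorems are in use
in positive characteristic. That of Papanikolas \cite{Papanikolas}, refined by
Chang \cite{Chang}, concerns periods of $t$-motives and rests on the criterion
of Anderson, Brownawell and Papanikolas \cite{ABP}. That of Denis
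\cite{Denis00}, generalized by Fernandes \cite{Fernandes}, belongs to Mahler's
method and rests on Philippon's criterion, hence on elimination theory. Over
number fields, Adamczewski and Faverjon \cite{AF} have proved the transfer
theorem of Mahler's method without elimination theory, by means of relation
matrices, Pad\'e approximation and analytic estimates.

In this paper we show that Carlitz zeta values need no transfer theorem. The
numerators of their partial sums are polynomials in $\theta$. They are also the
values, at points tending to infinity, of fixed Laurent series which have the
zeta values in their \emph{coefficients}. An algebraic relation among these
coefficients would let us form a polynomial in the series that vanishes at
infinity. Its values would be integral and small, hence zero. This argument
(Theorem \ref{criterion}) is all the transcendence theory we use. It is far less
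general than the transfer theorems, but its proof is one dimension count.

\subsection{Carlitz zeta values}
Fix a prime $p$. For positive integers $r$ and $n$, Carlitz \cite{Carlitz}
introduced
\[
\zeta_r(n):=\sum_{\substack{a\in\FF_{p^r}[\theta]\\ a\ \mathrm{monic}}}\frac1{a^n},
\qquad
\tilde\pi_r:=\theta(-\theta)^{\frac1{p^r-1}}
\prod_{j=1}^{\infty}\bigl(1-\theta^{1-p^{rj}}\bigr)^{-1},
\]
which we view in a fixed algebraic closure of $\FF_p((1/\theta))$. They satisfy
the evident Frobenius relations and the Euler--Carlitz relations
\cite{Carlitz}:
\begin{equation}\label{known}
\zeta_r(pn)=\zeta_r(n)^p,\qquad\qquad
\zeta_r(n)/\tilde\pi_r^{\,n}\in\FF_{p^r}(\theta)\quad\text{if }(p^r-1)\mid n.
\end{equation}

The transcendence of $\tilde\pi_r$ is due to Wade \cite{Wade}, and that of every
$\zeta_r(n)$ to Yu \cite{Yu}. For fixed $r$, Chang and Yu \cite{CY} used
Papanikolas' theory to show that \eqref{known} gives all the algebraic
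relations. Denis \cite{Denis06} had obtained a special case by Mahler's method,
and Pellarin \cite[\S4.3]{Pellarin} extended that approach to a simpler proof of
the Chang--Yu theorem. For varying $r$, Denis \cite{Denis98} proved that
$\tilde\pi_1,\tilde\pi_2,\dots$ are algebraically independent. Chang,
Papanikolas and Yu then combined \cite{Chang}, \cite{CY} and \cite{Papanikolas}
with a computation of motivic Galois groups to settle the general case, and
Matsuzuki \cite{Matsuzuki} has carried their method over to multiple zeta
values. Their result is the following; it reappears below as
Corollary~\ref{final}.

\begin{theorem}[Chang--Papanikolas--Yu {\cite[Thm.~1.2.1]{CPY}}]\label{main}
For all positive integers $s$ and $d$, the field generated over
$\overline{\FF_p(\theta)}$ by the $\tilde\pi_r$ and $\zeta_r(n)$ with
$1\le r\le d$ and $1\le n\le s$ has transcendence degree
\begin{equation}\label{count}
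\sum_{r=1}^{d}\biggl(s-\biggl\lfloor\frac sp\biggr\rfloor
-\biggl\lfloor\frac{s}{p^r-1}\biggr\rfloor
+\biggl\lfloor\frac{s}{p(p^r-1)}\biggr\rfloor+1\biggr).
\end{equation}
\end{theorem}

Our proof quotes only classical identities of Carlitz: the formulas
\eqref{carlitz} below and, for the upper bound, the relations \eqref{known}. In
particular it reproves the theorem of Chang and Yu and the independence of the
$\tilde\pi_r$.

\subsection{Outline}
In \S2 we prove the independence criterion, whose main hypothesis is that a
sequence of integral points is Zariski dense. In \S3 we give two conditions
under which an orbit of a triangular map is dense. In \S4 we check these
conditions for the partial sums of the zeta values and deduce
Theorem~\ref{main}.

Several ideas are borrowed. Cancelling the polar part of an expansion, so that
its integral values must vanish, is Runge's method \cite{Runge}. The polynomials
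vanishing along an orbit are a standard object in Mahler's method; see
\cite{AF}. The descent to a semi-invariant of least degree in \S3 follows Kubota
\cite{Kubota}. Versions of it in characteristic $p$, together with the device of
evaluating at $p$-power roots of the base point, appear in the line of work
\cite{Denis06}, \cite{Pellarin}, \cite{Estienne}. Replacing $\theta^{q^j}$ by
$z^{q^j}$ is Denis' idea, and Lemma~\ref{AT} is due to Anderson and Thakur
\cite{AT}. The use of a common Frobenius power, and of orders of vanishing to
separate the constant fields, follows \cite{CPY}. What we have not found in the
literature is Theorem~\ref{criterion} and its use in place of a transfer
theorem.

\section{Integral values of Laurent series}

\subsection{Notation}
\subsubsection{Table of symbols}${}$
\\ $A:=\FF_p[\theta]$, \ $k:=\FF_p(\theta)$, \ $k_\infty:=\FF_p((1/\theta))$.
\\ $\bar k:=$ the algebraic closure of $k$ inside an algebraic closure
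$\overline{k_\infty}$ of $k_\infty$.
\\ $|\cdot|:=$ the absolute value on $\overline{k_\infty}$ with
$|a|=p^{\deg_\theta a}$ for $a\in k^\times$.
\\ $K:=k(z)$, where $z$ is a variable.

\subsubsection{Convergent series}
A Laurent series $G\in k_\infty((1/w))$ is \emph{convergent} if it converges
whenever $|w|$ is large enough. Such series form a ring, and evaluation respects
sums and products. If $G$ is convergent and involves only negative powers of
$w$, then $G(w)\to0$ as $|w|\to\infty$.

\subsubsection{Sequences of points}
A sequence $(\ba_N)$ in $k^{m+1}$ is \emph{dense} if no nonzero polynomial over
$k$ vanishes at $\ba_N$ for all large $N$. It has \emph{bounded denominators} if
there is a nonzero $\delta\in A$ with $\delta\ba_N\in A^{m+1}$ for all $N$.

\subsection{An independence criterion}

\begin{theorem}\label{criterion}
Let $\xi_1,\dots,\xi_m\in k_\infty$, and let $G_0,\dots,G_m\in k_\infty((1/w))$
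be convergent series with coefficients in $k+k\xi_1+\dots+k\xi_m$. Let $(\ba_N)$
be a dense sequence in $k^{m+1}$ with bounded denominators. Suppose that
\[
\ba_N=\bigl(G_0(w_N),\dots,G_m(w_N)\bigr)
\]
for all large $N$, where $w_N\in k_\infty$ and $|w_N|\to\infty$. Then
$\xi_1,\dots,\xi_m$ are algebraically independent over $k$.
\end{theorem}

\begin{proof}
Let $W_M$ be the $k$-span of the monomials of degree at most $M$ in the $\xi_i$.
Suppose that a nonzero polynomial of degree $e$ over $k$ vanishes at
$(\xi_1,\dots,\xi_m)$. Its multiples vanish there too, so as $M\to\infty$,
\[
\dim_k W_M\le\binom{M+m}{m}-\binom{M-e+m}{m}=O(M^{m-1}).
\]
Choose a positive integer $C$ such that no $G_i$ involves a power of $w$ above
$w^C$. If $P\in k[T_0,\dots,T_m]$ has degree at most $M$, then
$P(G_0,\dots,G_m)$ has coefficients in $W_M$ and involves no power above
$w^{CM}$. The vanishing of its coefficients of $w^0,\dots,w^{CM}$ therefore
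amounts to at most
\[
(CM+1)\dim_k W_M=O(M^m)
\]
homogeneous $k$-linear conditions on $P$. But $P$ has
$\binom{M+m+1}{m+1}\ge M^{m+1}/(m+1)!$ coefficients. So for some $M$ there is a
nonzero solution $P$, and we may take its coefficients in $A$.

Now $P(G_0,\dots,G_m)$ involves only negative powers of $w$, whence
$P(\ba_N)\to0$. On the other hand $\delta^MP(\ba_N)\in A$, where $\delta$ is a
common denominator of the $\ba_N$, and nonzero elements of $A$ have absolute
value at least $1$. Thus $P(\ba_N)=0$ for all large $N$, contrary to density.
\end{proof}

\section{A density criterion}

\subsection{Triangular maps and their orbits}\label{setting}
Let $Q>1$ be a power of $p$. Let $U$ be a finite set of pairs $(r,n)$ of
positive integers with $r\le d$ and $p\nmid n$. Suppose given nonzero
$\lambda_1,\dots,\lambda_d\in k[z]$, and $b_{rn}\in k[z]$ for $(r,n)\in U$. With
variables $X=(X_r)_{r\le d}$ and $Y=(Y_{rn})_{(r,n)\in U}$, define a $k$-algebra
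endomorphism $\sigma$ of $K[X,Y]$ by
\[
\sigma z=z^Q,\qquad \sigma X_r=\lambda_rX_r,\qquad
\sigma Y_{rn}=\lambda_r^nY_{rn}+b_{rn}.
\]
A nonzero $f\in K[X,Y]$ is a \emph{semi-invariant} if $\sigma f=\mu f$ for some
$\mu\in K^\times$. Multiplying $f$ by an element of $K^\times$ preserves this
property. For $\alpha\in\ZZ^d$ we write
$\lambda^\alpha:=\prod_r\lambda_r^{\alpha_r}$.

An \emph{orbit} is a sequence of points
$\ba_N=\bigl(z_N,(x_{r,N}),(y_{rn,N})\bigr)$, $N\ge0$, with coordinates in $k$,
such that all $x_{r,N}$ are nonzero and
\[
z_N=\theta^{Q^N},\quad x_{r,N+1}=\lambda_r(z_N)x_{r,N},\quad
y_{rn,N+1}=\lambda_r(z_N)^ny_{rn,N}+b_{rn}(z_N).
\]
The $z_N$ are distinct, so each $f\in K[X,Y]$ is defined at $\ba_N$ for all
large $N$, and then
\begin{equation}\label{shift}
(\sigma f)(\ba_N)=f(\ba_{N+1}).
\end{equation}
If $f\in k[z,X,Y]$, this holds for every $N\ge0$.

\subsection{Criterion for an orbit to be dense}

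\begin{theorem}\label{density}
Every orbit is dense, provided that:
\begin{enumerate}
\item[(a)] if $\sigma c=\lambda^\alpha c$ with $c\in K^\times$ and
$\alpha\in\ZZ^d$, then $\alpha=0$;
\item[(b)] no polynomial $Y_{rn}^{p^e}+c$, with $(r,n)\in U$, $e\ge0$ and
$c\in K$, is a semi-invariant.
\end{enumerate}
\end{theorem}

\begin{proof}
Applying (a) to a quotient of two solutions, we see that
\begin{enumerate}
\item[($*$)] for each $\mu\in K^\times$ there is at most one $\alpha\in\ZZ^d$
such that $\lambda^\alpha\sigma c=\mu c$ has a solution $c\in K^\times$.
\end{enumerate}

We first show that every semi-invariant in $K[Y]$ lies in $K$. If not, let $g$
be a counterexample of least total degree, with $\sigma g=\mu g$. Take new
variables $T=(T_{rn})$, put $\sigma T_{rn}:=\lambda_r^nT_{rn}$, and expand
\[
g(Y+T)=\sum_\beta g_\beta(Y)T^\beta .
\]
The substitution $Y\mapsto Y+T$ commutes with $\sigma$, so comparing
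coefficients of $T^\beta$ gives
\begin{equation}\label{coeff}
\lambda^{\wt\beta}\,\sigma g_\beta=\mu g_\beta,\qquad\text{where }
\wt\beta:=\Bigl(\sum_n n\beta_{rn}\Bigr)_{r\le d}\in\ZZ^d.
\end{equation}
For $\beta\ne0$, the polynomial $g_\beta$ is thus zero or a semi-invariant of
smaller degree than $g$, so it lies in $K$. Hence $g(Y+T)=g(Y)+\phi(T)$, where
$\phi(T):=\sum_{\beta\neq0}g_\beta T^\beta\in K[T]$. Setting $Y=0$ shows that
$\phi=g-g(0)$, and therefore $\phi(Y+T)=\phi(Y)+\phi(T)$. An additive polynomial
is a linear combination of monomials $Y_{rn}^{p^e}$. Since $p\nmid n$ for
$(r,n)\in U$, distinct monomials of this shape have distinct values of $\wt$. By
\eqref{coeff} and ($*$), only one of them occurs in $\phi$. So $g$ is a
$K^\times$-multiple of some $Y_{rn}^{p^e}+c$, contrary to (b).

Now let $I$ be the ideal of those $f\in K[X,Y]$ that vanish at $\ba_N$ for all
large $N$. By \eqref{shift}, $\sigma I\subseteq I$. Suppose that $I\ne0$, and
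choose a nonzero $f\in I$ whose leading monomial in lexicographic order is
least. The map $\sigma$ sends each monomial to a $K^\times$-multiple of itself
plus a combination of its proper divisors, so $\sigma f$ and $f$ have the same
leading monomial. This monomial cancels in $\sigma f-\mu f\in I$ for some
$\mu\in K^\times$, and minimality gives $\sigma f=\mu f$.

Write $f=\sum_\alpha f_\alpha(Y)X^\alpha$. Then
$\lambda^\alpha\sigma f_\alpha=\mu f_\alpha$, so every $f_\alpha$ lies in $K$ by
the first part of the proof, and only one is nonzero by ($*$). Thus
$f=c(z)X^\alpha$ with $c\in K^\times$. Such an $f$ is nonzero at $\ba_N$ for
large $N$, a contradiction. Hence $I=0$.
\end{proof}

\section{Application to zeta values}

\subsection{Carlitz theory}\label{theory}
In \S\ref{theory} and \S\ref{partial} we fix $r$ and $n$, and put $q:=p^r$ and
$\kappa:=q/(q-1)$. For $i\ge0$ let
\[
\Lambda_i(z):=\prod_{j=1}^{i}\bigl(\theta-z^{q^j}\bigr),\qquad
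L_i:=\Lambda_i(\theta),\qquad
D_i:=\prod_{j=0}^{i-1}\bigl(\theta^{q^i}-\theta^{q^j}\bigr).
\]
Then
\begin{equation}\label{L}
L_{h+i}=\Lambda_i(\theta^{q^h})L_h,\qquad
\deg_z\Lambda_i=\deg_\theta L_i=\kappa(q^i-1).
\end{equation}
For $h\ge0$, Carlitz's formulas (\cite{Carlitz}; see \cite[\S3.1]{Goss}, where
$L_i$ denotes our $(-1)^iL_i$) state that
\begin{equation}\label{carlitz}
e_h(x):=\prod_{\substack{a\in\FF_q[\theta]\\ \deg a<h}}(x-a)
=\sum_{i=0}^{h}\frac{D_h}{D_iL_{h-i}^{q^i}}\,x^{q^i},
\qquad e_h(\theta^h)=D_h.
\end{equation}
The product includes $a=0$. Let $S_h(n):=\sum a^{-n}$, the sum being over the
monic $a\in\FF_q[\theta]$ of degree $h$.

\begin{lemma}[Anderson--Thakur \cite{AT}]\label{AT}
There is a polynomial $H\in k[z]$ with $\deg_zH\le(n-1)\kappa$ such that
$S_h(n)=H(\theta^{q^h})/L_h^n$ for all $h\ge0$. In particular $H(\theta)=1$ and
$\zeta_r(n)\in k_\infty$.
\end{lemma}

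\begin{proof}
Put $\gamma_i(z):=D_i^{-1}\prod_{j=1}^{i}(\theta^{q^i}-z^{q^j})\in k[z]$. Then
$\gamma_i(\theta^{q^h})$ equals $(L_h/L_{h-i})^{q^i}/D_i$ for $i\le h$, and
vanishes for $i>h$. By \eqref{carlitz}, the product of $x-a$ over the monic $a$
of degree $h$ is $e_h(x-\theta^h)=e_h(x)-D_h$, and its derivative is $D_h/L_h$.
Taking the logarithmic derivative and replacing $x$ by $L_hx$, we obtain
\[
\sum_{j\ge1}L_h^jS_h(j)x^{j-1}=\sum_a\frac{L_h}{a-L_hx}
=\frac1{1-e_h(L_hx)/D_h}
=\Bigl(1-\sum_{i\ge0}\gamma_i(\theta^{q^h})x^{q^i}\Bigr)^{-1}.
\]
So we may take for $H$ the coefficient of $x^{n-1}$ in
$(1-\sum_i\gamma_i(z)x^{q^i})^{-1}$. The bound on its degree follows from
$\deg_z\gamma_i\le\kappa q^i$.
\end{proof}

\subsection{Formulas for partial sums}\label{partial}
Consider the numerators
\[
V_h:=L_h^n\sum_{i=0}^{h}S_i(n)=\sum_{i=0}^{h}H(\theta^{q^i})(L_h/L_i)^n\in k.
\]
We have $V_0=1$. Since $L_h/L_i\in A$, a common denominator of the coefficients
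of $H$ is a common denominator of all the $V_h$. Since $S_0(n)=1$ and
$|S_i(n)|<1$ for $i\ge1$,
\begin{equation}\label{degV}
\deg_\theta V_h=n\kappa(q^h-1).
\end{equation}
Lemma \ref{AT} and \eqref{L} give the recursion
\begin{equation}\label{recursion}
V_{h+u}=\Lambda_u(z)^nV_h
+\sum_{i=1}^{u}H(z^{q^i})\biggl(\frac{\Lambda_u(z)}{\Lambda_i(z)}\biggr)^{n}
\qquad\text{at }z=\theta^{q^h}.
\end{equation}

To compare $L_h$ and $V_h$ with $\tilde\pi_r$ and $\zeta_r(n)$, put
$\rho_r:=\prod_{j\ge1}(1-\theta^{1-q^j})\in k_\infty^\times$, so that
$\rho_r\tilde\pi_r\in\bar k^\times$, and let
\[
E(z):=\prod_{j\ge1}\bigl(1-\theta z^{-q^j}\bigr)^{-1},\qquad
F(z):=\sum_{i\ge1}\frac{H(z^{q^i})}{\Lambda_i(z)^n}.
\]
Splitting the product $\rho_r$ and the sum $\zeta_r(n)=\sum_iS_i(n)$ after the
index $h$, we find
\begin{equation}\label{tails}
L_h=\rho_r\,(-\theta)^{\kappa(q^h-1)}E(\theta^{q^h}),\qquad
V_h=\zeta_r(n)L_h^n-F(\theta^{q^h}).
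\end{equation}

\begin{lemma}\label{series}
On $|z|>|\theta|$, the functions $E$ and $F$ are given by convergent series in
$k((1/z))$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of series $\sum_{u\ge0}c_uz^{-u}$ with $c_u\in A$ and
$\deg_\theta c_u\le u$. It is closed in $k[[1/z]]$ for the $1/z$-adic topology,
and evaluation at a point with $|z|>|\theta|$ is a continuous homomorphism on
$R$. The partial products $E^{[i]}:=\prod_{j=1}^i(1-\theta z^{-q^j})^{-1}$ lie
in $R$ and converge there, which settles the case of $E$.

Since $1/\Lambda_i=(-1)^iz^{-\kappa(q^i-1)}E^{[i]}$, the function $F$ is a
$k$-linear combination of the finitely many sums
\[
\sum_{i\ge1}(-1)^{in}z^{vq^i-n\kappa(q^i-1)}\bigl(E^{[i]}\bigr)^n,
\qquad v\in\ZZ,\quad 0\le v\le(n-1)\kappa.
\]
The exponent of $z$ here is at most $\kappa(n-q^i)$, which is less than $2n$ and
tends to $-\infty$. So each sum converges in $R$ after multiplication by
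$z^{-2n}$.
\end{proof}

\subsection{Density of the partial sums}
We now let $r$ and $n$ vary, and write $\kappa_r$, $\Lambda_{r,i}$, $L_{r,h}$,
$E_r$, $H_{rn}$, $V_{rn,h}$, $F_{rn}$ for the objects above. Given $s$ and $d$,
put $\ell:=\lcm(1,\dots,d)$, $Q:=p^\ell$ and
\[
U:=\{(r,n):\ 1\le r\le d,\ \ 1\le n\le s,\ \ p\nmid n,\ \ (p^r-1)\nmid n\}.
\]
In \S\ref{setting} we take the polynomials
\[
\lambda_r:=\Lambda_{r,\ell/r}
=\prod_{\substack{1\le j\le\ell\\ r\mid j}}\bigl(\theta-z^{p^j}\bigr),
\qquad
b_{rn}:=\sum_{i=1}^{\ell/r}H_{rn}(z^{p^{ri}})
\biggl(\frac{\lambda_r}{\Lambda_{r,i}}\biggr)^{n}.
\]
By \eqref{L} and \eqref{recursion}, the points $\ba_N$ with coordinates
\[
z_N:=\theta^{Q^N},\qquad x_{r,N}:=L_{r,N\ell/r},\qquad
y_{rn,N}:=V_{rn,N\ell/r}
\]
form an orbit. By \S\ref{partial} it has bounded denominators.

\begin{proposition}\label{dense}
The sequence $(\ba_N)$ is dense.
\end{proposition}

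\begin{proof}
We check the conditions of Theorem \ref{density}. For $\eta\in\bar k$ we have
$z^Q-\eta^Q=(z-\eta)^Q$, so
\begin{equation}\label{ord}
\ord_\eta(\sigma c)=Q\ord_{\eta^Q}(c)\qquad(c\in K^\times).
\end{equation}

(a) Suppose that $\sigma c=\lambda^\alpha c$ with $c\in K^\times$ and
$\alpha\neq0$. Let $r$ be the least index with $\alpha_r\ne0$. For $i\in\ZZ$ put
$\eta_i:=\theta^{p^{-r-i\ell}}$ and $\nu_i:=\ord_{\eta_i}(c)$. The $\eta_i$ are
distinct and $\eta_i^Q=\eta_{i-1}$. The polynomial $\lambda_{r'}$ vanishes at
$\eta_i$ exactly when $i=0$ and $r'\mid r$. By the choice of $r$, the order of
$\lambda^\alpha$ at $\eta_i$ is therefore nonzero exactly when $i=0$. Now
\eqref{ord} gives
\[
Q\nu_{i-1}=\nu_i\quad(i\ne0),\qquad Q\nu_{-1}\ne\nu_0 .
\]
As $\nu_i=0$ for large $|i|$, the equalities force $\nu_0=\nu_{-1}=0$, which
contradicts the inequality.

(b) Suppose that $g=Y_{rn}^{p^e}+c$ is a semi-invariant. Comparing leading
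coefficients gives $\sigma g=\lambda_r^{np^e}g$, that is,
\begin{equation}\label{telescope}
c(z^Q)=\lambda_r(z)^{np^e}c(z)-b_{rn}(z)^{p^e}.
\end{equation}
If $c$ had poles in $\bar k$, of greatest order $\nu\ge1$, then by \eqref{ord}
the left side would have a pole of order $Q\nu$, while the right side has none
of order above $\nu$. So $c\in k[z]$.

At $z=\theta^{1/Q}$, the polynomial $\lambda_r$ vanishes, and so does every term
of $b_{rn}$ but the last, which equals $H_{rn}(\theta)=1$. Hence
\eqref{telescope} gives $c(\theta)=-1$. Since $y_{rn,0}=1$, this says that
$g(\ba_0)=0$. By \eqref{shift} and $\sigma g=\lambda_r^{np^e}g$, it follows that
$g(\ba_N)=0$ for all $N$, that is, $y_{rn,N}^{p^e}=-c(\theta^{Q^N})$. Taking
degrees in $\theta$ and using \eqref{degV}, we get
\[
p^en\kappa_r(Q^N-1)=Q^N\deg_zc+O(1)\qquad(N\to\infty).
\]
So $p^{e+r}n/(p^r-1)=\deg_zc$ is an integer. Thus $p^r-1$ divides $n$, contrary
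to $(r,n)\in U$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{theorem}\label{independence}
The elements $\tilde\pi_r$ for $1\le r\le d$ and $\zeta_r(n)$ for $(r,n)\in U$
are algebraically independent over $\bar k$.
\end{theorem}

\begin{proof}
Let $m:=d+\#U$, and let $\xi_1,\dots,\xi_m\in k_\infty$ be the elements $\rho_r$
for $r\le d$ and $\rho_r^n\zeta_r(n)$ for $(r,n)\in U$. Put
$w_N:=(-\theta)^{(Q^N-1)/(Q-1)}$. Then $|w_N|\to\infty$, each $\kappa_r(Q-1)$ is
an integer, and
\[
z_N=\theta w_N^{Q-1},\qquad
(-\theta)^{\kappa_r(Q^N-1)}=w_N^{\kappa_r(Q-1)}.
\]
By \eqref{tails} with $h=N\ell/r$, the coordinates of $\ba_N$ for $N\geq1$ are
the values at $w_N$ of the $m+1$ series
\begin{align*}
G_0&:=\theta w^{Q-1},\\
G_r&:=\rho_r\,w^{\kappa_r(Q-1)}E_r(\theta w^{Q-1})&&(1\le r\le d),\\
G_{rn}&:=\zeta_r(n)\,G_r^{\,n}-F_{rn}(\theta w^{Q-1})&&((r,n)\in U).
\end{align*}
By Lemma \ref{series} these are convergent Laurent series in $1/w$. Their
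coefficients lie in $k$, in $k\rho_r$ and in $k+k\rho_r^n\zeta_r(n)$
respectively. The sequence $(\ba_N)$ has bounded denominators and is dense by
Proposition \ref{dense}. Theorem \ref{criterion} now shows that
$\xi_1,\dots,\xi_m$ are algebraically independent over $k$, hence over $\bar k$.
Since $\rho_r\tilde\pi_r\in\bar k^\times$, the $m$ elements in the statement
generate the same field over $\bar k$ as the $\xi_i$.
\end{proof}

\begin{corollary}\label{final}
The field $\bar k\bigl(\tilde\pi_r,\zeta_r(n):1\le r\le d,\ 1\le n\le s\bigr)$
has transcendence degree \eqref{count} over $\bar k$.
\end{corollary}

\begin{proof}
Write $n\le s$ as $p^en'$ with $p\nmid n'$. By \eqref{known} we have
$\zeta_r(n)=\zeta_r(n')^{p^e}$, and either $(r,n')\in U$ or
$\zeta_r(n')\in\bar k\,\tilde\pi_r^{\,n'}$. So the field is generated by the
$d+\#U$ independent elements of Theorem \ref{independence}. As $p$ and $p^r-1$
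are coprime, inclusion--exclusion shows that $d+\#U$ equals \eqref{count}.
\end{proof}

\end{document}
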